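\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{conj}[theor]{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\za}{\zeta^{\mathfrak a}}
\newcommand{\Ha}{H^{\mathfrak a}}
\newcommand{\per}{\widehat{per}}
\newcommand{\Ai}{\Q_{p\to\infty}}
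\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The depth filtration and the completed finite period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen identified the image of the completed finite period map with the algebra of $p$-adic series in multiple harmonic sums. We refine this theorem by depth. When negative powers of $p$ are allowed, the depth filtrations on the two sides agree. Our main result concerns expansions without negative powers. We show that, modulo $\zeta(2)$, a motivic multiple zeta value of depth $d\ge2$ is a linear combination of symmetric multiple zeta values of depth at most $d+\log_2\log d+8$. The method of Yasuda gives $2d$. The best possible bound would be $d+1$, and we prove it for $d\le3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Multiple zeta values}
A composition $\bs=(s_1,\ldots,s_k)$ has weight $|\bs|=\sum s_i$ and depth $\ell(\bs)=k$. If $s_1\ge2$, the \emph{multiple harmonic sum}
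\[
H_N(\bs)=\sum_{N\ge n_1>\dots>n_k\ge1}n_1^{-s_1}\cdots n_k^{-s_k}
\]
tends to the multiple zeta value $\zeta(\bs)$ as $N\to\infty$. Let $\cA$ be the algebra of motivic multiple zeta values modulo $\zeta(2)$ \cite{Bro12}. It is spanned by elements $\za(\bs)$, which we regularize by the shuffle product when $s_1=1$. There is a homomorphism from $\cA$ onto the real multiple zeta values modulo $\zeta(2)$, and for each prime $p$ there is one to $\Q_p$ sending $\za(\bs)$ to the $p$-adic value $\zeta_p(\bs)$. We write $D_d\cA$ for the span of the $\za(\bs)$ with $\ell(\bs)\le d$.

\subsection{Supercongruences}
Let $\Ai$ be the ring of sequences $(a_p)\in\prod_p\Q_p$ with valuations bounded below, modulo the sequences whose valuations tend to infinity. The \emph{completed finite period map} of \cite{Ros} is the continuous homomorphism
\[
\per:\cA((T))\to\Ai,\qquad \za(\bs)\mapsto(\zeta_p(\bs)),\qquad T\mapsto(p).
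\]
By a formula of Jarossay (see \cite{Jar14,Ros}), it sends
\begin{multline}\label{eqH}
\Ha(\bs):=\sum_{i=0}^k(-1)^{s_1+\dots+s_i}\sum_{l_1,\ldots,l_i\ge0}T^{l_1+\dots+l_i}\prod_{j=1}^i\binom{s_j+l_j-1}{l_j}\\
\times\za(s_i+l_i,\ldots,s_1+l_1)\,\za(s_{i+1},\ldots,s_k)
\end{multline}
to $(H_{p-1}(\bs))$. The series $\Ha(\bs)$ multiply by the stuffle product \cite{Jar14,OSY}.

The \emph{MHS algebra} consists of the elements of $\Ai$ of the form
\begin{equation}\label{eqexp}
\sum_i\big(c_i\,p^{b_i}H_{p-1}(\bs_i)\big),\qquad c_i\in\Q,\quad b_i\in\Z,\quad b_i\to\infty.
\end{equation}
The main theorem of \cite{Ros} is that the MHS algebra is the image of $\per$. It places no bound on the depths of the $\bs_i$. The subject of this paper is how deep they must be.

\subsection{Symmetric multiple zeta values}
The constant term of $\Ha(\bs)$ is the motivic \emph{symmetric multiple zeta value} $\za_S(\bs)$. Let $\cS_r\subset\cA$ be the span of those with $\ell(\bs)\le r$. The correspondence of Kaneko and Zagier \cite{KZ} between finite and classical multiple zeta values is expected to shift the depth by one (see \cite{BR}), and indeed $\cS_{d+1}\subset D_d\cA$. We recall a proof in Section \ref{secseries}. In the other direction, Yasuda \cite{Yas} proved that the $\cS_r$ exhaust $\cA$, and this is the input to Rosen's theorem. For $d\ge1$ we may therefore define
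\[
\kappa(d):=\min\{k: D_d\cA\subset\cS_{d+k}\}\ge1.
\]

Yasuda's argument, like the recent one of Kina \cite{Kin}, works modulo products. Each factor of a product costs one unit of depth, so this method gives $\kappa(d)\le d$. The results of Kina and of Bachmann and Risan \cite{BR} in small depth give $\kappa(2)=1$. Seki \cite{Sek1,Sek2} has proved that Zhao's indices suffice to span, modulo $p$ and modulo its powers. In weight $w$ these indices have depth greater than $w/3$, so they do not bound $\kappa(d)$.

\subsection{Results}
We begin with the case in which $p$ is inverted.

\begin{theor}\label{thA}
An element of $\Ai$ lies in $\per\big(D_d\cA((T))\big)$ if and only if it has an expansion \eqref{eqexp} with $\ell(\bs_i)\le d$ for all $i$. For elements of $\per\big(D_d\cA[[T]]\big)$ we can also require $b_i\ge-d$.
\end{theor}

This has a short proof, and it is closely related to Jarossay's explicit formulas for $p$-adic multiple zeta values \cite{Jar16}. The following is our main result.

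\begin{theor}\label{thB}
\leavevmode
\begin{enumerate}
\item For every $d\ge2$ we have $\kappa(d)\le\log_2\log d+8$.
\item For $d\le3$ we have $\kappa(d)=1$.
\item For fixed $d\ge2$, the codimension of $\cS_{d+1}$ in $D_d\cA$ in weight $w$ is $O(w^{d-2})$.
\end{enumerate}
\end{theor}

Here $\log$ is the natural logarithm. The proof gives, for instance, $\kappa(d)\le10$ for $d\le500{,}000$. For comparison with (3), products of $d$ odd zeta values already span a space of dimension $\gg w^{d-1}$ in large weights $w\equiv d\bmod2$. The upper bounds in Theorem \ref{thB} pass to real multiple zeta values modulo $\zeta(2)$. For supercongruences they have the following consequence.

\begin{coro}\label{corC}
Let $\bs$ have depth $d\ge2$. There are rational numbers $c_\bt$, indexed by the compositions with $|\bt|=|\bs|$ and $\ell(\bt)\le d+\log_2\log d+8$, such that
\[
\zeta_p(\bs)\equiv\sum_\bt c_\bt H_{p-1}(\bt)\mod p
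\]
for all large $p$. More generally, put $d_0=d$ and $d_{n+1}=d_n+\kappa(d_n)$. Every element of $\per\big(D_d\cA[[T]]\big)$ has an expansion \eqref{eqexp} with $b_i\ge0$ and $\ell(\bs_i)\le d_{b_i+1}$.
\end{coro}

We do not reach the optimal statement, which remains open here for $d\ge4$.

\begin{conj}
For every $d$ we have $\cS_{d+1}=D_d\cA$.
\end{conj}

The proof of Theorem \ref{thB} takes place in the depth-graded algebra, where the \emph{degree} of an element is its weight minus its depth. In Section \ref{secabs} we find ideals $I_m$ whose elements can be absorbed into a symmetric value of degree at most $\binom{m+1}2$, leaving a factor of smaller depth. In Section \ref{secdeg} we show that $I_m$ contains everything of degree greater than $6(m-2)$. This uses a theorem of Hain and Matsumoto on the Tate curve. It follows that one symmetric value accounts for all of an element of degree $n$ except a factor of degree $O(\sqrt n)$, and in Section \ref{secend} we iterate.

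\section{Generating series}\label{secseries}
In this section we set up notation and prove the identity on which the rest of the paper is based.

\subsection{The associator}
Let $R=\Q\langle a,e\rangle$. The \emph{depth} of a word is its number of letters $e$. We identify $a^{n_0}ea^{n_1}\cdots ea^{n_d}$ with $x_0^{n_0}\cdots x_d^{n_d}$, and write $X(x_0,\ldots,x_d)$ for the depth $d$ part of a series $X$. Thus
\[
(XY)(x_0,\ldots,x_d)=\sum_{i=0}^dX(x_0,\ldots,x_i)\,Y(x_i,\ldots,x_d).
\]
Lie elements of positive depth, and their products, are invariant under simultaneous translation of the $x_i$. We define $X_a$ and $X_e$ by $X=\mathrm{const}+X_aa+X_ee$.

Let $\Phi\in\hat R:=\cA\langle\!\langle a,e\rangle\!\rangle$ be the group-like series with no linear terms in which $a^{s_1-1}e\cdots a^{s_k-1}e$ has coefficient $(-1)^k\za(\bs)$. Its coefficients in depth $d$ lie in $D_d\cA$. Put
\[
\Theta=\Phi^{-1},\qquad\Psi=\Theta e\Phi,\qquad\xi=\Phi a\Theta.
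\]
The series $\Psi$ and $\xi$ are Lie series, and the antipode gives
\begin{equation}\label{eqanti}
\Theta(x_0,\ldots,x_d)=(-1)^d\Phi(-x_d,\ldots,-x_0).
\end{equation}
By translation invariance, \eqref{eqH} is therefore equivalent to
\begin{equation}\label{eqPsi}
\Psi(T,x_1,\ldots,x_k,0)=(-1)^k\sum_{\ell(\bs)=k}\Ha(\bs)\,x_1^{s_1-1}\cdots x_k^{s_k-1}.
\end{equation}
The series $\Phi$ is an $\cA$-point of the graded Grothendieck--Teichm\"uller group. Hence by \cite[\S5]{Dri} there is a series $\Upsilon$ with constant term $1$ such that
\begin{equation}\label{eqspecial}
a+\Psi=\Upsilon(a+e)\Upsilon^{-1}.
\end{equation}

\subsection{A quadratic identity}
Let $eFe$ be the part of $\Psi-e$ supported on words that begin and end with $e$. Let $aBa$ be the part of $\xi-a$ supported on words that begin and end with $a$. By \eqref{eqPsi}, the coefficients of $F(x_0,\ldots,x_d)$ are, up to sign, the symmetric values of depth $d+1$. The next identity is akin to the relation of Hirose between symmetric values and multitangent functions that is used in \cite{Kin}.

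\begin{lemma}\label{lemFB}
We have $F+B+B(a+e)F=0$.
\end{lemma}
\begin{proof}
Put $c=a+e$, so that $\hat R=\cA\oplus\hat Re\oplus\hat Rc$. Modulo $\hat Rc$, write $\Upsilon\equiv1+\alpha e$ and $\Phi\Upsilon\equiv1+\beta e$. Then
\begin{equation}\label{eqbeta}
\beta=\Phi\alpha+\Phi_e-\Phi_a.
\end{equation}
By \eqref{eqspecial} we have $(\Phi a+e\Phi)\Upsilon\equiv0$, which says that $\Phi(1-a\alpha)=1+e\beta$. Since $\Phi\Psi_e=1+e\Phi_e$, we get
\[
(1-a\alpha)^{-1}\Psi_e=(1+e\beta)^{-1}(1+e\Phi_e).
\]
The right side lies in $1+e\hat R$, and the left side is congruent to $1+eF$ modulo $a\hat R$. So both equal $1+eF$. In the same way $\Theta\xi_a=1+a\Theta_a$ gives $(1-a\alpha)^{-1}(1+a\Theta_a)=1+aB$. Hence
\[
\Phi_e=\beta+(1+\beta e)F,\qquad\Phi_a=-\Phi\Theta_a=\Phi\alpha-\Phi(1-\alpha a)B.
\]
Put $N=(1+\beta e)^{-1}\Phi(1-\alpha a)$. Substituting in \eqref{eqbeta} gives $NB=-F$. Substituting in $\Phi=1+\Phi_aa+\Phi_ee$ gives $N(1+Ba)=1+Fe$. Thus $N=1+Fc$ and $(1+Fc)(1+Bc)=1$. It follows that $(1+Bc)(1+Fc)=1$, and we subtract $1$ and cancel $c$.
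\end{proof}

The series $B$ has no terms of depth $0$, and its coefficients in depth $d$ lie in $D_d\cA$. By the lemma the same holds for $F$. This proves $\cS_{d+1}\subset D_d\cA$.

\subsection{The depth-graded algebra}
Let $A=\bigoplus_dA_d$, where $A_d=D_d\cA/D_{d-1}\cA$. Let $A_d^n$ be the part of $A_d$ of degree $n$, that is, of weight $d+n$. We write $A^{\le N}$ for the sum of all $A^n_d$ with $n\le N$.

From now on, the depth $d$ coefficients of $\Phi$, $\Theta$, $\xi$, $B$ and $F$ are taken in $A_d$, while those of $\Psi$ remain in $\cA$. Lemma \ref{lemFB} becomes
\begin{equation}\label{eqFB}
F+B+BaF=0.
\end{equation}

\begin{definition}
Let $S=\bigoplus S_d^n\subset A$ be the span of $1$ and the coefficients of $F$. Let $S^{[k]}$ be the span of the products of $k$ elements of $S$.
\end{definition}

Thus $S_d$ is the image of $\cS_{d+1}$ in $A_d$. The stuffle product and induction on $d$ show that
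\begin{equation}\label{eqlift}
\text{if }A_j\subset S^{[k]}\text{ for all }j\le d,\text{ then }\kappa(d)\le k.
\end{equation}

We use the following facts from \cite{Bro21}. The algebra $A$ is a Hopf algebra. Its graded dual $\cU$ is the enveloping algebra of the depth-graded motivic Lie algebra $\fg$, which is spanned by the lowest depth parts of elements of the motivic Lie algebra. For $u\in\cU$, write $X^u$ for the result of applying $u$ to the coefficients of $X$. An element $\psi\in\fg$ is identified with the Lie polynomial $\Phi^\psi$. Let $\theta_\psi$ be the derivation with $\theta_\psi(a)=[\psi,a]$ and $\theta_\psi(e)=0$, and put
\[
\psi\circ X=\theta_\psi(X)+X\psi.
\]
Both operations extend to actions of $\cU$, and we have $\Phi^u=u\circ1$ and $(e\xi^k)^u=\theta_u(ea^k)$.

Let $\cY=\Q+eR$. This is the free algebra on the elements $y_k=ea^k$, and we make it a Hopf algebra in which the $y_k$ are primitive. A polynomial in $r$ ordered variables will also be regarded as an element of $\cY$ of length $r$, through $x_1^{k_1}\cdots x_r^{k_r}\mapsto y_{k_1}\cdots y_{k_r}$. It is \emph{alternal} if it is a Lie element in the $y_k$. Translation of the variables is a Hopf algebra automorphism of $\cY$.

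By \cite{Bro21}, a nonzero homogeneous $\psi\in\fg_d$ has positive even degree, $\psi(x_0,\ldots,x_d)$ is invariant under cyclic permutations, and $\psi(x_1,\ldots,x_d,0)$ is alternal. In particular all degrees in $A$ are even.

\begin{lemma}\label{lembasic}
\leavevmode
\begin{enumerate}
\item The series $F(x_0,\ldots,x_d)$ is alternal.
\item The series $Z=\sum_{d\ge0}\Theta(z,x_1,\ldots,x_d)$, with $z$ as a parameter, is group-like in $\cY$.
\item Each $e\xi^k$ is primitive in $\cY$.
\item The space $S$ generates the algebra $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a stuffle relation of total depth $d+1$ between symmetric values, the product and the contracted terms lie in $D_{d-1}\cA$. This gives (1). The stuffle relations modulo lower depth say that $\sum_d\Phi(x_1,\ldots,x_d,0)$ is group-like, and (2) follows from \eqref{eqanti} and translation.

For (3), let $\psi\in\fg_d$ and write $\psi(x_1,\ldots,x_d,z)=\sum_l\psi_lz^l$ with $\psi_l$ alternal. Cyclic invariance gives $\theta_\psi(y_k)=e[\psi,a^k]=\sum_l[\psi_l,y_{k+l}]$. So $\theta_\psi$ preserves the Lie elements of $\cY$.

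Part (4) is the depth-graded form of Yasuda's theorem, and we argue much as in \cite{Kin}. It suffices to show that a homogeneous $\psi\in\fg_d$ killing $S$ is zero. By \eqref{eqFB} we have $B^\psi=0$. So no monomial of $\xi^\psi=(x_d-x_0)\psi$ is divisible by $x_0x_d$. If $d=1$, then $\xi^\psi$ is a multiple of $(x_1-x_0)^{n+1}$ with $n\ge2$, and $\psi=0$. In general $\xi^\psi$ vanishes at $x_0=x_d$, so it has the form $P(x_d)-P(x_0)$, where $P$ may depend on the remaining variables. Hence $\psi$ is symmetric in $x_0$ and $x_d$. By cyclic invariance it is symmetric in all variables. A symmetric alternal polynomial in $d\ge2$ variables is zero.
\end{proof}

\section{The MHS algebra in bounded depth}
Let $\cM_d$ be the closure of the $\Q[[T]]$-span of the $\Ha(\bs)$ with $\ell(\bs)\le d$. Theorem \ref{thA} follows on applying $\per$ to the next statement.

\begin{proposition}
We have $T^dD_d\cA[[T]]\subset\cM_d\subset D_d\cA[[T]]$.
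\end{proposition}
\begin{proof}
The second inclusion is clear from \eqref{eqH}. We prove the first by induction, the case $d=0$ being trivial. Let $W$ be the space of $\gamma\in D_d\cA$ with
\[
T^d\gamma\in\cM_d+T^{d+1}D_d\cA[[T]].
\]
By successive approximation it is enough to show that $W=D_d\cA$. By induction and the stuffle product, $W$ contains $D_{d-1}\cA$ and $D_i\cA\cdot D_{d-i}\cA$ for $0<i<d$. If $\ell(\bs)=d$ and $\Ha(\bs)=h_0+h_1T+\cdots$, then $h_0\in D_{d-1}\cA$. So $T^{d-1}(\Ha(\bs)-h_0)\in\cM_d$, and $h_1\in W$.

A homogeneous linear form killing all these elements is some $\psi\in\fg_d$. It sends \eqref{eqPsi}, with $k=d$, to $\psi(x_1,\ldots,x_d,0)-\psi(T,x_1,\ldots,x_d)$. Hence $\partial\psi/\partial x_0$ vanishes at $x_0=0$, and by translation it vanishes identically. Cyclic invariance now makes $\psi$ constant, so $\psi=0$.
\end{proof}

\section{Absorbing products}\label{secabs}
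In this section we extract individual products from the term $BaF$ of \eqref{eqFB}.

\subsection{Moments}
For $r\ge1$ and $k\ge0$, put
\begin{gather*}
G(z;x_0,\ldots,x_r)=F(x_0-z,\ldots,x_r-z),\\
M_{k,r}(t_0,\ldots,t_{r+1})=\sum_{i\in\Z/(r+2)}t_i^k\,G(t_i;t_{i+1},\ldots,t_{i-1}).
\end{gather*}
In depth $0$ we set $G(z;x_0)=1/(x_0-z)$.

\begin{lemma}\label{lemmom}
Let $r\ge1$.
\begin{enumerate}
\item We have $M_{0,r}=0$.
\item If $u_k\in\cU_r$ are almost all zero and $\sum_kM_{k,r}^{u_k}=0$, then every summand is zero.
\item If $r<k$ or $n\le\binom{k+1}2$, then $S_r^n$ is spanned by coefficients of $M_{k,r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In depth $r+2$, the map sending $X$ to the cyclic sum of $X(t_0,t_1,\ldots,t_{r+1},t_0)$ induces an injection on $R/[R,R]$. Given $u\in\cU_r$, regard it as a form on $D_r\cA$ and extend it, weight by weight, to $\cA$. Let $\Lambda$ be the depth $r+2$ part of $\Psi^u$. This is a Lie polynomial with $\Lambda(z,x_0,\ldots,x_r,z)=G^u(z;x_0,\ldots,x_r)$. So $M^u_{k,r}$ is the image of $a^k\Lambda$. As $\Lambda\in[R,R]$, we get (1).

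Let $L$ be the free Lie algebra on $a,e$. Symmetrization gives a decomposition $R=\bigoplus_j\mathrm{Sym}^jL$ of $L$-modules. Since $[R,R]=[L,R]$, it induces a direct sum decomposition of $R/[R,R]$. The class of $a^k\Lambda$ equals that of its symmetrization, so it lies in the summand $j=k+1$. This proves (2).

For (3), let $u$ be a form on $A^n_r$ with $M^u_{k,r}=0$. Translating the $t_i$ shows that $M^u_{j,r}=0$ for all $j\le k$. Therefore
\[
\sum_i\varphi(t_i)\,G^u(t_i;t_{i+1},\ldots,t_{i-1})=0
\]
for every polynomial $\varphi$ of degree at most $k$. If $t_1,\ldots,t_{r+1}$ take at most $k$ distinct values, we can choose $\varphi\ne0$ vanishing at all of them. So $F^u$ vanishes at every point with at most $k$ distinct coordinates.

Suppose $F^u\ne0$. Identify its variables with one another so as to leave a nonzero polynomial in as few variables as possible, say $j$. Then $k<j\le r+1$, and the resulting polynomial is divisible by the Vandermonde determinant in $j$ variables. Since $F^u$ has degree $n-1$, we get $r\ge k$ and $n>\binom{k+1}2$, contrary to the hypothesis.
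\end{proof}

For $l\ge1$, let $\delta_l$ be the operator on words of length at least $l$ in $\cY$ that replaces the last $l$ letters $v_1\cdots v_l$ by $[v_1,[v_2,\ldots[v_{l-1},v_l]\ldots]]$. For $r\ge0$ put
\[
E_{k,r}(x_0,\ldots,x_r,z)=(x_0^k-z^k)\,G(z;x_0,\ldots,x_r),
\]
regarded as a series of length $r+2$ in $\cY$.

\begin{lemma}\label{lemdyn}
We have $\delta_{r+1}E_{k,r}=-M_{k,r}$ for $r\ge1$, and $\delta_{r+2}E_{k,r}=0$ for $r\ge0$.
\end{lemma}
\begin{proof}
Let $P\in\cY$ be a Lie element of length $r+1$, and let $v$ be a letter. We claim that the sum of the cyclic permutations of $vP$ is $vP+\delta_{r+1}(Pv)$. Write $P=\sum_ly_lP_l$, and for any $v\in\cY$ put
\[
\Gamma(P,v)=\sum_{P=P'y_lP''}y_lP''vP',\qquad\Gamma'(P,v)=\sum_ly_l\ad(P_l)(v).
\]
The first sum runs over the letters of each word of $P$, and $\ad$ is extended multiplicatively. The claim is that $\Gamma=\Gamma'$. This holds when $P$ is a letter. Both sides satisfy
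\[
\Gamma([P,Q],v)=\Gamma(P,[Q,v])-\Gamma(Q,[P,v]),
\]
so it holds in general.

Let $r\ge1$, and put $G_0=G(t_0;t_1,\ldots,t_{r+1})$. By Lemma \ref{lembasic}(1) and the claim,
\[
\delta_{r+1}\big(z^kG(z;x_0,\ldots,x_r)\big)=M_{k,r}-t_0^kG_0.
\]
The operator $\delta_{r+1}$ commutes with multiplication by the first variable. So it sends $x_0^kG$ to $t_0^k(M_{0,r}-G_0)=-t_0^kG_0$, and the first formula follows. Next, $\delta_{r+2}$ is $\delta_{r+1}$ followed by $vX\mapsto vX-Xv$, where $v$ is the first letter. This last map kills $M_{k,r}$, which is cyclically invariant. Finally, $E_{k,0}$ is symmetric in its two variables, so $\delta_2E_{k,0}=0$.
\end{proof}

\subsection{The ideals $I_m$}
\begin{definition}
For $m\ge2$, let $I_m\subset A$ be the ideal generated by the coefficients of the monomials divisible by $x_0x_j^m$ in $\xi(x_0,\ldots,x_j)$, for all $j\ge1$.
\end{definition}

\begin{proposition}\label{propabs}
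Put $J_j=\sum_{i<j}A_iS$.
\begin{enumerate}
\item Let $j,r\ge1$, and let $\alpha$ be the coefficient of $x_0^{n_0}\cdots x_{j-1}^{n_{j-1}}x_j^k$ in $\xi$, where $n_0\ge1$. Then $\alpha M_{k,r}$ has coefficients in $J_j$.
\item If $r<m$ or $n\le\binom{m+1}2$, then $(I_m\cap A_j)\,S_r^n\subset J_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $i\ge1$, the series $x_0x_iB(x_0,\ldots,x_i)$ is obtained from
\[
\xi(x_0,\ldots,x_i)-\xi(x_0,\ldots,x_{i-1},0)
\]
by subtracting its value at $x_0=0$. Take the part of \eqref{eqFB} of depth $d=j+r$, multiply by $x_0$, and translate all variables by $-z$. Writing $\xi(x_0,\ldots,x_i)=\sum_k\xi_{i,k}(x_0,\ldots,x_{i-1})x_i^k$, we find that
\begin{equation}\label{eqmain}
(x_0-z)G(z;x_0,\ldots,x_d)+\sum_{i=1}^d\sum_k\xi_{i,k}(x_0,\ldots,x_{i-1})\,E_{k,d-i}(x_i,\ldots,x_d,z)
\end{equation}
is independent of $x_0$.

Regard \eqref{eqmain} as a series of length $d+2$ in $\cY$, so that the products are concatenations, and apply $\delta_{r+1}$. This does not affect the variable $x_0$. By Lemma \ref{lemdyn}, the terms with $i>j$ are killed, because $d-i+2\le r+1$. The terms with $i=j$ give $-\sum_k\xi_{j,k}M_{k,r}$. All other terms have coefficients in $J_j$. Now let $\alpha_k$ be the coefficient of $x_0^{n_0}\cdots x_{j-1}^{n_{j-1}}$ in $\xi_{j,k}$. Since $n_0\ge1$, the series $\sum_k\alpha_kM_{k,r}$ has coefficients in $J_j$. If $u\in\cU_d$ kills $J_j$, then Lemma \ref{lemmom}(2), applied to the forms $u_k=u(\alpha_k\,\cdot\,)$, shows that $u$ kills each $\alpha_kM_{k,r}$. This proves (1).

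Since $A_iJ_j\subset J_{i+j}$, it is enough to prove (2) for a generator $\alpha\in A_j$ of $I_m$. For $r\ge1$ it follows from (1) and Lemma \ref{lemmom}(3). For $r=0$, note that $\alpha$ is a coefficient of $B=-F-BaF$.
\end{proof}

\section{A degree bound}\label{secdeg}
In this section we prove the following.

\begin{theorem}\label{thdeg}
For $m\ge2$, the ideal $I_m$ contains $A_d^n$ whenever $n>6(m-2)$.
\end{theorem}

We will twice use the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. It states that the orders of vanishing of a nonzero polynomial of degree $n$ at the points of a grid $C^k$ add up to at most $n|C|^{k-1}$.

\begin{lemma}\label{lemSZ}
Let $Q\ne0$ be a homogeneous polynomial of degree $n$ in $k\ge1$ variables, and let $C\subset\Q$ have two elements. If $Q(x+z\epsilon)$ has degree at most $\mu$ in $z$ for every $\epsilon\in C^k$, then $n\le2\mu$.
\end{lemma}
\begin{proof}
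By homogeneity, $Q$ vanishes to order at least $n-\mu$ at each $\epsilon$. So $2^k(n-\mu)\le2^{k-1}n$.
\end{proof}

\subsection{The Tate curve}
Let $b$ be a new letter and put $e=[a,b]$. For $k\ge0$, let $\varepsilon_{2k}$ be the bihomogeneous derivation of the free Lie algebra on $a,b$ with $\varepsilon_{2k}(a)=\ad(a)^{2k}b$ and $\varepsilon_{2k}(e)=0$. Let $\mathfrak u$ be the completed Lie algebra generated by the $\ad(\varepsilon_0)^j\varepsilon_{2k}$ with $j\ge0$ and $k\ge1$.

\begin{theorem}[Hain--Matsumoto \cite{HM}; see {\cite[\S1.3 and Theorem 5.4.1]{DDD}}]\label{thHM}
There are a Lie series $\tilde a=a+(\text{terms involving }b)$, generators $\varphi_w$ of the motivic Lie algebra of weights $w=3,5,\ldots$, and derivations $\sigma_w$ of the completed free Lie algebra on $a,b$, such that
\begin{equation}\label{eqsigma}
\sigma_w(e)=0,\qquad\sigma_w(\tilde a)=[\varphi_w(\tilde a,e),\tilde a].
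\end{equation}
Each $\sigma_w$ normalizes $\mathfrak u$, and is congruent modulo $\mathfrak u$ to a derivation of bidegree $(w,w)$.
\end{theorem}

The letters $(a,b)$ of \cite{DDD} are our $(-b,-a)$. This change does not affect $\mathfrak u$, which is stable under $GL_2$.

Let $\cF$ be the span of the functions $x^{2k}$ with $k\ge-1$. For $f\in\cF$, the formulas for $\theta_\psi$ and $\psi\circ{}$, with $\psi=f(x_0-x_1)$, make sense on rational functions. Writing $X(\hat x_i)$ for the value of $X$ with the argument $x_i$ omitted, they are
\begin{equation}\label{eqact}
\begin{aligned}
(\theta_fX)(x_0,\ldots,x_{r+1})&=\sum_{i=0}^rf(x_i-x_{i+1})\big(X(\hat x_i)-X(\hat x_{i+1})\big),\\
f\circ X&=\theta_fX+f(x_r-x_{r+1})X(\hat x_{r+1}).
\end{aligned}
\end{equation}
We extend these to actions of the tensor algebra $\mathrm T(\cF)$, in which $\cF$ is declared primitive.

\begin{lemma}\label{lemlift}
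There is a homomorphism of coalgebras $u\mapsto\tilde u$ from $\cU$ to $\mathrm T(\cF)$, taking $\cU_d$ to $\cF^{\otimes d}$, such that $\tilde u\circ1=\Phi^u$.
\end{lemma}
\begin{proof}
Let $\psi\in\fg_d$ be the lowest depth part of a motivic element $\varphi$ of weight $w$. Express $\varphi$ as a Lie polynomial in the generators, and let $\sigma$ be the same polynomial in the derivations of Theorem \ref{thHM}. Then $\sigma$ and $\varphi$ satisfy \eqref{eqsigma}, and all components of $\sigma$ outside bidegree $(w,w)$ lie in $\mathfrak u$.

Let $\sigma'$ be the part of $\sigma$ of lowest degree in $b$. It kills $e$, and a derivation of positive degree that kills both $a$ and $[a,b]$ is zero. So $\sigma'(a)\ne0$, and \eqref{eqsigma} gives $\sigma'(a)=[\psi,a]$. Thus $\sigma'$ has bidegree $(w,d)$. Since $d<w$, it lies in $\mathfrak u$, and it is a Lie polynomial of degree $d$ in the $\varepsilon_{2k}$.

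Map $\Q\langle a,b\rangle$ to the algebra of rational functions by $b\mapsto1/(x_0-x_1)$. Then $\varepsilon_{2k}$ corresponds to $-\theta_f$ with $f=x^{2k-2}$. Indeed the two derivations agree on $a$ and $e$, and $\ad(a)$ is injective in positive depth. So there is a Lie element $\tilde\psi\in\cF^{\otimes d}$ with $\theta_{\tilde\psi}(a)=[\psi,a]$. The operators $X\mapsto\theta(X)+X\psi'$, where $\theta$ is a derivation with $\theta(a)=[\psi',a]$ and $\theta(e)=0$, are closed under commutators. Hence $\tilde\psi\circ{}$ is of this form, and necessarily $\psi'=\psi$. This means that $\tilde\psi\circ X=\psi\circ X$ for all $X\in R$.

Finally, choose an ordered homogeneous basis $(\psi_i)$ of $\fg$, and send each Poincar\'e--Birkhoff--Witt monomial in the $\psi_i$ to the same monomial in the $\tilde\psi_i$.
\end{proof}

\subsection{Translating some of the variables}
The next proposition reduces the translation of an arbitrary subset of the variables to the translation of all of them.

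\begin{proposition}\label{propcos}
Let $u\in\cU_d$, with coproduct $\sum u'\otimes u''$. Let $\epsilon\in\{0,1\}^d$ and $V=\Z x_1+\dots+\Z x_d$. Then $\Phi^u(x_1+\epsilon_1z,\ldots,x_d+\epsilon_dz,0)$ is a linear combination, with coefficients in $\Q(x_1,\ldots,x_d)$, of polynomials
\[
\Phi^{u'}(z+v_1,\ldots,z+v_k,0),\qquad k\ge0,\quad v_i\in V.
\]
\end{proposition}
\begin{proof}
Put $P=V\cup(z+V)$, and work over the field $\Q(x_1,\ldots,x_d,z)$. We view a function on the tuples $(p_1,\ldots,p_r,0)$, with $p_i\in P$, as a formal series in noncommuting letters $w_p$. For distinct $p,q\in P$, let $t_{pq}=t_{qp}$ be the derivation
\[
w_p\mapsto[w_q,w_p],\qquad w_q\mapsto[w_p,w_q]
\]
that kills the other letters, to which we add right multiplication by $w_q$ if $p=0$. This is the usual representation of the infinitesimal braid relations: $[t_{pq},t_{pr}+t_{qr}]=0$, and operators with disjoint indices commute.

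For $v\ne0$, let $\tau_v=\tau_{-v}$ be the sum of the $t_{p,p+v}$ with $p,p+v\in P$. Each coefficient of $\tau_vX$ is a finite sum. Formula \eqref{eqact} says that, at tuples with distinct entries, $f$ acts as $\sum_{\pm v}f(v)\tau_v$. The braid relations give
\begin{equation}\label{eqbraid}
[\tau_v,\tau_q]=[\tau_q,\tau_{q+v}+\tau_{q-v}]\qquad(0\ne v\in V,\ q\in z+V).
\end{equation}
Indeed, both sides equal the sum of $[t_{p,p+q},\,t_{p\pm v,p+q}+t_{p,p+q\pm v}]$ over $p\in V$ and both signs. Let $\mathfrak k$ and $\mathfrak l$ be the free Lie algebras on the symbols $\tau_q$ and $\tau_v$ respectively. Then \eqref{eqbraid} defines a semidirect product $\mathfrak k\rtimes\mathfrak l$, which acts on our series.

Let $\mathbf p=(x_1+\epsilon_1z,\ldots,x_d+\epsilon_dz,0)$. The value of $\tau_{v_1}\cdots\tau_{v_d}1$ at $\mathbf p$ is an integer. It is zero unless, up to sign, the $v_i$ are the differences along the edges of a spanning tree on the entries of $\mathbf p$. In that case the $v_i$ are linearly independent. Let $\Sigma$ be a finite symmetric set containing the differences of the entries of $\mathbf p$, together with all differences of those differences. Define a Hopf algebra homomorphism
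\[
\rho:\mathrm T(\cF)\to U(\mathfrak k\rtimes\mathfrak l),\qquad f\mapsto\sum f(v)\tau_v,
\]
where the sum is over the generators $\tau_v$ of $\mathfrak k$ and $\mathfrak l$ with $v\in\Sigma$. Then $\Phi^u(\mathbf p)$ is the value of $\rho(\tilde u)1$ at $\mathbf p$.

Multiplication identifies $U(\mathfrak k)\otimes U(\mathfrak l)$ with $U(\mathfrak k\rtimes\mathfrak l)$ as a coalgebra. Let $\rho_1$ and $\rho_0$ be $\rho$ followed by the projections to $U(\mathfrak k)$ and $U(\mathfrak l)$. By Lemma \ref{lemlift},
\[
\rho(\tilde u)=\sum\rho_1(\widetilde{u'})\,\rho_0(\widetilde{u''}).
\]
The map $\rho_0$ is an algebra homomorphism, and its coefficients do not involve $z$. To compute $\rho_1$, work modulo the words containing a letter $w_p$ with $p\in V$. There $\mathfrak l$ kills $1$, and $\tau_q$ acts as right multiplication by $w_q$. So the coefficient of $\tau_{q_1}\cdots\tau_{q_k}$ in $\rho_1(\widetilde{u'})$ is the value of $\rho(\widetilde{u'})1$ at $(q_k,\ldots,q_1,0)$. For the words that contribute at $\mathbf p$, the entries of this tuple are distinct and their differences lie in $\Sigma$. The coefficient is then $\Phi^{u'}(q_k,\ldots,q_1,0)$, as required.
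\end{proof}

\subsection{Proof of Theorem \ref{thdeg}}
Put $\bar A=A/I_m$ and $\mu=m-2$. We work in the ring $\prod_{d,n}\bar A_d^n\otimes\cY((z^{-1}))$, and write $X=O(z^k)$ if no higher power of $z$ occurs in $X$. Let $Z$ be the group-like series of Lemma \ref{lembasic}(2). The first three steps show that $Z=O(z^{3\mu})$.

\smallskip\noindent\emph{Step 1.}
Put $Y=\sum_{j\ge1}\xi(z,x_1,\ldots,x_j)$. In the identity $\Theta\xi=a\Theta$, replace the initial power of $a$ in every word by the same power of $z$. This gives
\[
Y=(Z-1)(z-\xi),
\]
where the product is that of words in $a$ and $e$. As $\xi$ is a Lie series, reversing a word changes its coefficient only by a sign. So the coefficients of $\xi$ at monomials divisible by $x_0^mx_j$ vanish in $\bar A$. Hence $Y=O(z^{m-1})+Y'e$ for some $Y'$, and
\[
Z=O(z^\mu)+z^{-1}Y'h,\qquad\text{where}\quad h=\sum_{k\ge0}z^{-k}e\xi^k=y_0+O(z^{-1}).
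\]

\smallskip\noindent\emph{Step 2.}
By Lemma \ref{lembasic}(3), $h$ is primitive. So there is a Hopf algebra endomorphism $\iota$ that sends $y_0$ to $h$ and fixes the other $y_k$. Since $\iota-1$ lowers the order in $z$, the map $\iota$ is invertible, and $\iota^{\pm1}$ preserve each condition $O(z^k)$. Thus $\iota^{-1}Z$ is group-like, and it is $O(z^\mu)$ modulo the left ideal generated by $y_0$.

Write $\iota^{-1}Z=X\exp(cy_0)$, where $X$ is group-like and $y_0$ has coefficient $0$ in $X$. Let $\mathfrak n$ be the ideal of Lie elements of $\cY$ with no linear term in $y_0$. Then $\cY=U(\mathfrak n)\oplus\cY y_0$, and $X$ is the projection of $\iota^{-1}Z$ to the first summand. Therefore $X=O(z^\mu)$.

\smallskip\noindent\emph{Step 3.}
Let $f(x)=\Phi(x,0)$, an even series divisible by $x^2$. The parts of $Z$ and $h$ of length one are $-f(z-x)$ and $z/(z-x)$. It follows that $c=-f(z)$, and that the part of $X$ of length one is
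\[
X_1(x)=\frac{zf(z)-(z-x)f(z-x)}{z-x}.
\]
Since $X$ is group-like, $X_1(x_1)\cdots X_1(x_k)$ is the symmetrization of its part of length $k$, and so it is $O(z^\mu)$. Multiply this product by $\prod(z-x_i)$ and differentiate in each $x_i$. With $g(t)=(tf(t))'$, we obtain
\[
g(z-x_1)\cdots g(z-x_k)=O(z^{\mu+k}).
\]
Let $u$ be a form on $\bar A_k^n$, and write $u\big(g(t_1)\cdots g(t_k)\big)=t_1^2\cdots t_k^2\,Q(t)$. The polynomial $Q$ has degree $n-2k$ and is even in each variable. So $Q(x+z\epsilon)=O(z^{\mu-k})$ for all $\epsilon\in\{\pm1\}^k$. By Lemma \ref{lemSZ}, $Q=0$ if $n>2\mu$.

In other words, every product of coefficients of $f$ of total degree greater than $2\mu$ vanishes in $\bar A$. Hence $\exp(cy_0)=O(z^{2\mu})$, and $Z=O(z^{3\mu})$.

\smallskip\noindent\emph{Step 4.}
Let $u\ne0$ be a form on $A_d^n$ that kills $I_m$, with $d\ge1$. The annihilator of the ideal $I_m$ is a subcoalgebra of $\cU$, so we may assume that the factors $u'$ in the coproduct of $u$ kill $I_m$. By Step 3 and \eqref{eqanti}, each $\Phi^{u'}(z+v_1,\ldots,z+v_k,0)$ has degree at most $3\mu$ in $z$. By Proposition \ref{propcos}, so does $\Phi^u(x+z\epsilon,0)$ for every $\epsilon\in\{0,1\}^d$. The polynomial $\Phi^u(x_1,\ldots,x_d,0)$ is nonzero of degree $n$, so Lemma \ref{lemSZ} gives $n\le6\mu$.\qed

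\section{Computations in depth at most 3}
Here we prove Theorem \ref{thB}(2). By \eqref{eqlift}, it follows from the first assertion below.

\begin{proposition}\label{proplow}
We have $A_d=S_d$ for $d\le3$. Moreover $A^{\le6}\subset S$.
\end{proposition}
\begin{proof}
By Lemma \ref{lembasic}(4), we have $A_1=S_1$ and $A_d=S_d+A_1A_{d-1}$ for $d=2,3$. For odd $k\ge3$, the coefficient of $x_0x_1^{k-1}$ in $\xi$ is $\pm k\za(k)$, so $\za(k)\in I_{k-1}$. Proposition \ref{propabs}(2) gives $\za(k)S_{d-1}\subset S_d$ for $k>d$. Thus $A_2=S_2$ and $A_3=S_3+\za(3)A_2$.

Let $u\in\cU_3$ be homogeneous and kill $S_3$, and put $v=u(\za(3)\,\cdot\,)\in\cU_2$. We must show that $v=0$. Proposition \ref{propabs}(1) gives $M^v_{2,2}=0$. Cubing \eqref{eqspecial} shows that $a^2\Psi+a\Psi^2\equiv a^2e+ae^2$ modulo commutators, and we have $a\Psi^2\equiv\xi e^2$. By the description of $M_{2,2}$ in the proof of Lemma \ref{lemmom}, it follows that
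\[
\sum_{i\in\Z/4}\xi^v(t_i,t_{i+1},t_{i+2})=0.
\]
Applying $\partial_0\partial_1\partial_2$, where $\partial_i=\partial/\partial t_i$, we get $\partial_0\partial_1\partial_2\,\xi^v(t_0,t_1,t_2)=0$.

The polynomial $\xi^v$ is a form of odd degree $N\ge3$ in $x=t_0-t_1$ and $y=t_1-t_2$. The differential equation makes it a combination of $x^N$, $y^N$ and $(x+y)^N$. Being a Lie element, it is antisymmetric in $x$ and $y$. So $\xi^v=c\,(x^N-y^N)$ for some $c\in\Q$.

Now $v$ kills $\za(k)A_1$ for $k\ge5$. So either $v\in\fg_2$, or $v$ has weight $6$. In the first case $\xi^v=-(x+y)v$, which forces $c=0$ and $v=0$. In the second case $v$ is a multiple of $\psi^2\in\cU$, where $\psi=e_2$ and $e_k=\ad(a)^ke$. We compute
\[
\theta_\psi^2(a)=[e_5,e_0]+3[e_4,e_1]+3[e_3,e_2].
\]
This is not a multiple of $x^5-y^5=[e_5,e_0]$, so again $v=0$.

For the last assertion, duality of multiple zeta values gives $A_d^n=0$ for $d>n$. So an element of $\fg$ of degree at most $4$ has weight at most $8$. In this range $\fg$ is spanned by elements of depth one and by one element of depth $2$ and degree $6$. Hence a decomposable element of $A^{\le6}$ is a combination of products of at most three elements of $A_1$, and it lies in $S$. Lemma \ref{lembasic}(4) finishes the proof.
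\end{proof}

\section{Congruences modulo $p$}\label{secend}
We now combine Sections \ref{secabs} and \ref{secdeg}.

\begin{proposition}\label{propstep}
Let $q\ge0$ be an integer. If $d\le q+2$ or $n\le6q+2+\binom{q+3}2$, then
\[
A_d^n\subset A^{\le6q}\,S.
\]
\end{proposition}
\begin{proof}
Put $m=q+2$. Since $1\in S$, the space $A_d^n$ is spanned by products $\gamma\beta$ of bihomogeneous elements $\gamma\in A_j$ and $\beta\in S$. We use induction on $j$. There is nothing to prove if $\gamma$ has degree at most $6q$. Otherwise $j\ge1$, the degree of $\gamma$ is at least $6q+2$, and $\gamma\in I_m$ by Theorem \ref{thdeg}. The hypothesis then implies that $\beta$ has depth less than $m$ or degree at most $\binom{m+1}2$. By Proposition \ref{propabs}(2), $\gamma\beta\in\sum_{i<j}A_iS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}, parts (1) and (3)]
Define $q_1=1$ and
\[
q_{k+1}=\left\lfloor\frac16\left(6q_k+2+\binom{q_k+3}2\right)\right\rfloor=\left\lfloor\frac{q_k^2+17q_k+10}{12}\right\rfloor.
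\]
The sequence begins
\[
1,\ 2,\ 4,\ 7,\ 14,\ 37,\ 167,\ 2561,\ 550189.
\]
Proposition \ref{proplow} gives $A^{\le6q_1}\subset S$, and Proposition \ref{propstep} gives $A^{\le6q_{k+1}}\subset A^{\le6q_k}S$. Hence $A^{\le6q_k}\subset S^{[k]}$. Using Proposition \ref{propstep} once more, we get $A_d\subset S^{[k+1]}$ for $d\le q_k+2$. By \eqref{eqlift},
\[
\kappa(d)\le k+1\qquad\text{whenever }d\le q_k+2.
\]
We have $q_{k+1}/12\ge(q_k/12)^2$ and $q_6/12>3$, so $q_k>\exp(2^{k-6})$ for $k\ge6$. Taking $k=6+\lceil\log_2\log d\rceil$ proves (1).

For (3), Proposition \ref{propstep} with $q=d-2$ shows that $A_d/S_d$ is spanned by products $\gamma\beta$, where $\gamma$ runs through a finite set and $\beta$ has depth at most $d-1$. There are $O(w^{d-2})$ compositions of weight $w$ and depth at most $d-1$. So both $A_d/S_d$ and $D_{d-1}\cA$ have dimension $O(w^{d-2})$ in weight $w$.
\end{proof}

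\begin{proof}[Proof of Corollary \ref{corC}]
The constant term of a series in $D_d\cA[[T]]$ can be written as $\sum c_\bt\za_S(\bt)$ with $\ell(\bt)\le d_1$, and this can be done weight by weight. Subtracting $\sum c_\bt\Ha(\bt)$ leaves an element of $T\,D_{d_1}\cA[[T]]$. Applied to $\za(\bs)$ and followed by $\per$, this gives the congruence. Repeating the step gives the expansion.
\end{proof}

\end{document}
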